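\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\t{{\mathfrak t}}
\def\HH{{\mathcal H}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\def\gr{\operatorname{gr}}
\def\id{\operatorname{id}}
\def\op{\operatorname{op}}
\def\ad{\operatorname{ad}}
\def\ann{\operatorname{Ann}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Wh{\operatorname{Wh}}
\def\GK{\operatorname{GKdim}}
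\def\re{\operatorname{Re}}

\title{Hopf structures on finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the finite $W$-algebra attached to a nilpotent element $e$
of a complex simple Lie algebra admits a Hopf algebra structure only when
$e$ is zero or regular. In all other cases its module category has no
monoidal structure for which the finite dimensional modules form a rigid
monoidal subcategory. In type A, and for induced orbits in the other
classical types, we go on to rule out every counital coproduct,
coassociative or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $e \in \g$ be a nilpotent
element. The finite $W$-algebra $U(\g,e)$ is a filtered quantization of
the Slodowy slice through $e$. It was defined in general by Premet
\cite{P1}, following work of Kostant \cite{K} and Lynch \cite{Ly}; see
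also \cite{GG}. For $e=0$ it is $U(\g)$, and for regular $e$ it is a
polynomial algebra. In these two cases it is the enveloping algebra of a
Lie algebra, so it is a Hopf algebra and its representations can be
tensored together.

The remaining finite $W$-algebras resemble enveloping algebras in many
ways. Each $U(\g,e)$ is a deformation of the enveloping algebra of the
centralizer $\g^e$ \cite[$\S$2.3]{P2}. It has a highest weight theory
\cite{BGK}, and its finite dimensional modules separate its elements
\cite[Theorem 1.2.3]{Lo}. What has always been missing is a coproduct.

The question of whether one exists goes back to the appearance of these
algebras in mathematical physics. In 1992 Tjin \cite{Tj} studied the
algebra $W_3^{(2)}$ attached to the minimal orbit in $\mathfrak{sl}_3$,
and reported that he had been unable to construct a coproduct for it.
Ragoucy and Sorba \cite[$\S$6]{RS} later considered the algebra of Jordan
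type $(2,2)$ in $\mathfrak{sl}_4$, which is a quotient of a Yangian. They
observed that its representations are not closed under the Yangian tensor
product, and interpreted this as a kind of no-go theorem.

Two substitutes for a coproduct have been developed since then. In type A,
Brundan and Kleshchev \cite[$\S$11]{BK} constructed homomorphisms from a
finite $W$-algebra to tensor products of two {\em smaller} ones. In all
types, a $U(\g,e)$-module can be tensored with a finite dimensional {\em
$\g$-module}; see Goodwin \cite{Go}. None of this work decides whether
$U(\g,e)$ has a Hopf structure of some unexpected form. The difficulty is
that such a structure need not respect any of the known filtrations, so
one cannot simply pass to the classical limit.

In this paper we settle the question for every $\g$ and $e$. Our main
result, Theorem~\ref{main}, says that if $e$ is neither zero nor regular
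then:
\begin{itemize}
\item[(1)] $U(\g,e)$ is not isomorphic, or even Morita equivalent, to any
Hopf algebra. In particular it is not isomorphic to $U(\g^e)$ or to any
other enveloping algebra.
\item[(2)] The category of $U(\g,e)$-modules has no $\C$-linear monoidal
structure in which the finite dimensional modules form a rigid monoidal
subcategory. In particular $U(\g,e)$ is not a quasi-Hopf algebra.
\end{itemize}
If in addition $\g$ is of type A, or $\g$ is classical and $e$ is induced,
we prove that there is no counital algebra homomorphism
$U(\g,e) \rightarrow U(\g,e)\otimes U(\g,e)$ at all; see
Corollary~\ref{classical}. This covers the algebras considered by Tjin and
by Ragoucy and Sorba. For general $e$ we do not know whether there can be
a coproduct without an antipode.

The proof compares two estimates. Let
$$
o(\g) := \min\{|W\mu| \:|\: 0 \neq \mu \in P\},
$$
where $W$ is the Weyl group and $P$ is the weight lattice. Over a Hopf
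algebra, tensoring with an $n$-dimensional module is given by a bimodule
that is free of rank $n$ on each side. We show that any such bimodule over
$U(\g,e)$ shifts central characters by a $W$-stable set of at most $n$
weights, up to diagram automorphisms; see $\S$\ref{sbimod}. So a module of
dimension less than $o(\g)$ would have the same Casimir eigenvalue as the
counit. On the other hand, when $e \neq 0$, translating the counit
produces an irreducible module of dimension less than $o(\g)$ with a
different Casimir eigenvalue; see $\S$\ref{ssmall}.

The result on bimodules extends a theorem of Polo \cite{Po}, according to
which automorphisms of $U(\g)$ act on its center through diagram
automorphisms. The underlying idea, that the root system can be recovered
from the way the ideals vary with the central character, is also taken
from there.

Here is an outline of what follows. In Section 2 we collect the facts that
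we need about $U(\g,e)$ and determine which of its central quotients are
simple. Section 3 is concerned with bimodules, the key statement being
Theorem~\ref{bimod}. The main theorem is proved in Section 4. In Section 5
we drop the antipode and discuss the classical types.

Vector spaces, tensor products and functors are $\C$-linear unless we say
otherwise, and $\C$ acts centrally on all bimodules. We write $\GK$ for
Gelfand--Kirillov dimension.

\section{Central quotients}

This section is preparatory. Its goal is Proposition~\ref{simple}, which
shows that for non-regular $e$ the algebra $U(\g,e)$ detects the integral
root hyperplanes.

\subsection{Central characters}\label{scentral}
Fix a Cartan subalgebra $\t$ of $\g$ and let $r := \dim \t$. Let $\Phi$ be
the root system, $\Phi^+$ be a system of positive roots with half sum
$\rho$, and $\Gamma$ be the group of diagram automorphisms, so that
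$\operatorname{Aut}(\Phi) = W \rtimes \Gamma$. We write $(.|.)$ for the
Killing form and for the form that it induces on $\t^*$. The real part
$\re\la$ of $\la \in \t^*$ is taken with respect to the real span of
$\Phi$, on which $(.|.)$ is positive definite.

Identify the center $Z$ of $U(\g)$ with $\C[\t^*]^W$, so that $z \in Z$
acts as $z(\la)$ on the irreducible module $L(\la)$ of highest weight
$\la-\rho$. Let $I_\la$ be the maximal ideal of $Z$ at $\la$. A module
annihilated by $I_\la$ is said to have {\em central character} $\la$; this
depends only on the orbit $W\la$. Define $c \in Z$ by
$$
c(\la) := (\la|\la).
$$
It differs from the Casimir element by a constant. Also set
$$
\HH := \{\la \in \t^*\:|\:\lan\la,\al^\vee\ran \in \Z\setminus\{0\}
\text{ for some }\al\in\Phi\}.
$$
We will use the following classical facts, which hold for any semisimple
Lie algebra.
\begin{itemize}
\item[(U1)] If $\re\la$ is dominant, then $\ann L(\la)$ is the unique
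maximal ideal of $U(\g)$ containing $I_\la$; see \cite[8.5.8]{D} and
\cite[5.21]{J}.
\item[(U2)] If $\la\notin\HH$, then $U(\g)/I_\la U(\g)$ is a simple
algebra of Gelfand--Kirillov dimension $|\Phi|$. Indeed, all Verma modules
of central character $\la$ are then irreducible, and their annihilator is
$I_\la U(\g)$ by \cite[8.4.3]{D}.
\item[(U3)] Every finitely generated $U(\g)$-module $M$ satisfies the
Gabber--Joseph inequality $\GK U(\g)/\ann M \leq 2\GK M$; see
\cite[Theorem 9.11]{KL}.
\end{itemize}

\subsection{The finite $W$-algebra}\label{sW}
Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, taking $h=f=0$ if
$e=0$. Let $\g = \bigoplus_{j\in\Z}\g(j)$ be the $\ad h$-eigenspace
decomposition and $\chi := (e|.)$. Pick a subspace $\mathfrak l$ of
$\g(-1)$ that is Lagrangian for the form $\chi([.,.])$, and let
$\m := \mathfrak l\oplus\bigoplus_{j\leq-2}\g(j)$. Let $Q$ be the quotient
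of $U(\g)$ by the left ideal generated by all $x-\chi(x)$ for $x\in\m$.
From now on we write
$$
A := U(\g,e) = \End_{U(\g)}(Q)^{\op},\qquad d := \dim\g^e - r.
$$
Then $d+2\dim\m=|\Phi|$, and $d>0$ unless $e$ is regular.

A $\g$-module $M$ is a {\em Whittaker module} if $x-\chi(x)$ acts locally
nilpotently on it for all $x \in \m$. Skryabin's theorem
\cite[Appendix]{P1} states that the functors
$$
V\mapsto Q\otimes_A V,\qquad
M\mapsto\Wh(M) := \{v\in M\:|\:xv=\chi(x)v\text{ for all }x\in\m\}
$$
are mutually inverse equivalences between $A$-modules and Whittaker
modules. They are compatible with the actions of $Z$.

Let $S := e+\g^f$ be the Slodowy slice and $\mathcal N$ be the nilpotent
cone. We need three more properties of $A$.
\begin{itemize}
\item[(W1)] For the Kazhdan filtration, $\gr A = \C[S]$ is a positively
graded polynomial algebra. Moreover $\gr Q\cong R\otimes\gr A$ as a graded
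$\gr A$-module, where $R$ is a positively graded polynomial algebra in
$\dim\m$ variables; see \cite[Lemma 2.1, Theorem 4.1]{GG}.
\item[(W2)] The natural map identifies $Z$ with the center of $A$
\cite[$\S$5.7]{P2}. The symbols of the basic generators of $Z$ form a
regular sequence in $\C[S]$. They generate the ideal of $S\cap\mathcal N$,
which is an irreducible variety of dimension $d$; see
\cite[$\S\S$5--6]{P1}.
\item[(W3)] To each two-sided ideal $J$ of $U(\g)$ there corresponds a
two-sided ideal $J_\dagger$ of $A$ containing $J\cap Z$, whose associated
variety is the intersection of $S$ with the associated variety of $J$; see
\cite[$\S$3.4]{Lo} and \cite[$\S$4.1]{Gi}.
\end{itemize}
By (W1) and (W2), $A$ is a Noetherian domain and is free over $Z$.

\begin{Lemma}\label{basic}
The algebra $A$ has the following properties.
\begin{itemize}
\item[(1)] For every finitely generated $A$-module $V$ we have
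$\GK (Q\otimes_A V)\leq\GK V+\dim\m$.
\item[(2)] There is an anti-automorphism of $A$ taking $I_\la$ to
$I_{-\la}$ for all $\la$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) By (W1), lifting a homogeneous basis of $R$ gives a filtered basis of
the right $A$-module $Q$. It has $O(j^{\dim\m})$ elements of degree at
most $j$. The assertion follows because the action of $\g$ raises Kazhdan
degree by a bounded amount.

(2) By \cite[$\S$2.3]{BGK}, the algebra $A$ and its right-handed analogue,
defined using right ideals instead of left ones, are both isomorphic to
the same BRST cohomology algebra. Elements of $Z$ are cocycles, so the
resulting isomorphism between them is the identity on $Z$. The principal
anti-automorphism of $U(\g)$ takes the right-handed algebra to $U(\g,-e)$
and takes $I_\la$ to $I_{-\la}$. Finally $-e$ is conjugate to $e$.
\end{proof}

\subsection{Simplicity}\label{ssimple}
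We also need central characters with values in a larger field. Let $\K$ be
an algebraically closed extension of $\C$. For $\la\in\t^*\otimes\K$,
regard $\K$ as a $Z$-algebra by evaluation at $\la$, and let
$$
A_\la := A\otimes_Z\K.
$$
This is a central quotient of the finite $W$-algebra $A\otimes\K$ of
$\g\otimes\K$. The definition of $\HH$ makes sense over $\K$, and the
results above remain valid there. By (W2) we have
$\gr A_\la=\C[S\cap\mathcal N]\otimes\K$. So $A_\la$ is a Noetherian
domain of Gelfand--Kirillov dimension $d$ over $\K$, and its quotient by
any non-zero ideal has dimension less than $d$.

The next result is presumably familiar to experts; compare \cite[Theorem
1.2.2]{Lo}.

\begin{Proposition}\label{simple}
Assume that $e$ is not regular. Then $A_\la$ is simple if and only if
$\la\notin\HH$.
\end{Proposition}

\begin{proof}
Extending scalars, we work over $\K$. Suppose first that $\la\in\HH$.
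Replacing $\la$ by a $W$-conjugate, we may assume that
$\lan\la,\al^\vee\ran\in\Z_{>0}$ for a simple root $\al$. Then there is a
generalized Verma module of central character $\la$ induced from a finite
dimensional module over the minimal parabolic subalgebra attached to
$\al$. Let $J$ be its annihilator. The associated variety of $J$ is the
closure of the corresponding Richardson orbit \cite[$\S$4]{BB}. This is
the subregular orbit, whose closure consists of all non-regular nilpotent
elements. It contains $e$ but not the whole of $S\cap\mathcal N$. By (W3),
the image of $J_\dagger$ in $A_\la$ is a proper non-zero ideal.

Now suppose that $\la\notin\HH$, and let $V$ be the quotient of $A_\la$ by
a proper non-zero ideal. Using Lemma~\ref{basic}(2), view the bimodule $V$
as a cyclic module over $A\otimes A=U(\g\oplus\g,(e,e))$. It has central
character $(\la,-\la)$, and $\GK V<d$. Let $M \neq 0$ be the corresponding
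Whittaker module over $\g\oplus\g$. The argument of Lemma~\ref{basic}(1)
gives
$$
\GK M<d+2\dim\m=|\Phi|.
$$
But $\GK U(\g\oplus\g)/\ann M=2|\Phi|$ by (U2). This contradicts (U3).
\end{proof}

\section{Bimodules}

Assume throughout this section that $r\geq2$ and that $e$ is not regular.
A bimodule defines a correspondence between left and right central
characters. We will show that, if the bimodule is projective on both
sides, then this correspondence preserves $\HH$, which forces it to be a
union of graphs of affine maps.

\subsection{Correspondences}\label{scorr}
We begin with the geometric part of the argument.

\begin{Lemma}\label{geom}
Let $Y\subset\t^*\times\t^*$ be an irreducible closed subvariety of
dimension $r$ which is dominant over both factors. Suppose that
$$
\la\in\HH\iff\la'\in\HH
$$
for all $(\la',\la)$ in a dense open subset $Y^\circ$ of $Y$. Then
$Y=\{(\si\la+\mu,\la)\:|\:\la\in\t^*\}$ for some
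$\si\in\operatorname{Aut}(\Phi)$ and $\mu\in P$.
\end{Lemma}

\begin{proof}
Shrinking $Y^\circ$, we may assume that both projections are \'etale on
it. For $\al\in\Phi^+$, consider the functions
$x_\al:=\lan\la,\al^\vee\ran$ and $y_\al:=\lan\la',\al^\vee\ran$ on
$Y^\circ$. At each point the differentials $dx_\al$ are non-zero and
pairwise non-proportional, and so are the $dy_\al$.

Fix $\al$. For all but finitely many non-zero integers $j$, the smooth
hypersurface $x_\al=j$ in $Y^\circ$ is non-empty. Let $D_j$ be one of its
irreducible components. By hypothesis $D_j$ is covered by the countably
many closed sets $y_\be=k$ with $\be\in\Phi^+$ and $k\in\Z$, so it lies in
one of them. For that $\be$, both $dx_\al$ and $dy_\be$ vanish on the
tangent hyperplanes of $D_j$. Hence the form $dx_\al\wedge dy_\be$ on
$Y^\circ$ is zero at each point of $D_j$. Some $\be$ occurs for infinitely
many $j$, and then $dx_\al\wedge dy_\be$ is identically zero. Denoting
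this root by $\pi(\al)$, we have
\begin{equation}\label{prop}
dy_{\pi(\al)}=u_\al\,dx_\al
\end{equation}
for a nowhere vanishing function $u_\al$. The map $\pi$ is injective, so
it is a permutation of $\Phi^+$.

Next we show that each $u_\al$ is constant. Locally, $Y^\circ$ is the
graph of a holomorphic map $\la\mapsto\la'$ defined on a ball in $\t^*$
with center $\la_1$. Let $T(\la):\t\rightarrow\t$ be the transpose of its
differential. By (\ref{prop}), every positive coroot $\al^\vee$ is an
eigenvector of $T(\la)T(\la_1)^{-1}$, with eigenvalue
$u_\al(\la)/u_\al(\la_1)$. The sum of two adjacent simple coroots is a
coroot, so adjacent simple coroots have the same eigenvalue. As $\Phi$ is
irreducible, $T(\la)T(\la_1)^{-1}$ is therefore a scalar $u(\la)$.
Differentiating (\ref{prop}) gives $du\wedge dx_\al=0$ for all $\al$.
Since $r\geq2$, this implies that $du=0$.

Thus $T$ is constant. As $Y$ is irreducible, it is the graph of an
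invertible affine map $\la\mapsto\si\la+\mu$, and
$$
y_{\pi(\al)}=u_\al x_\al+\lan\mu,\pi(\al)^\vee\ran.
$$
Each $D_j$ is now dense in a hyperplane, so the only $y_\be$ that is
constant on it is $y_{\pi(\al)}$. It follows that
$u_\al j+\lan\mu,\pi(\al)^\vee\ran\in\Z$ for all but finitely many
$j\in\Z$. Hence $u_\al\in\Z$ for all $\al$, and $\mu\in P$. Exchanging the
two factors shows in the same way that $u_\al^{-1}\in\Z$. So
$u_\al=\pm1$, the transpose of $\si$ permutes the coroots, and
$\si\in\operatorname{Aut}(\Phi)$.
\end{proof}

\subsection{Biprojective bimodules}\label{sbimod}
Call an $(A,A)$-bimodule $B$ {\em biprojective} if it is finitely
generated and projective both as a left module and as a right module. By
(W1) and Quillen's theorem \cite[12.6.13]{MR}, finitely generated
projective $A$-modules are stably free. So $B\oplus A^{a}\cong A^{a+n}$ as
right modules for some $a,n\geq0$. We call $n$ the {\em rank} of $B$. For
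a finite dimensional $A$-module $V$ we then have
\begin{equation}\label{dim}
\dim B\otimes_A V=n\dim V.
\end{equation}

\begin{Theorem}\label{bimod}
Let $B$ be a biprojective bimodule of rank $n$. There is a subset
$\Pi\subset\Gamma\times P$ with at most $n$ elements such that:
\begin{itemize}
\item[(1)] if $(\si,\mu)\in\Pi$ then $(\si,w\mu)\in\Pi$ for all $w\in W$;
\item[(2)] if $V$ is a finite dimensional $A$-module of central character
$\la$, then every composition factor of $B\otimes_A V$ has central
character $\si\la+\mu$ for some $(\si,\mu)\in\Pi$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\K$ be an algebraic closure of the function field $\C(\t^*)$, and let
$\xi\in\t^*\otimes\K$ be the tautological point. By
Proposition~\ref{simple} the algebra $A_\xi$ is simple. Set
$B_\xi:=B\otimes_Z\K$, using the right action of $Z$. This is a projective
right $A_\xi$-module of rank $n$, and it is finitely generated as a left
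module over the Noetherian ring $A\otimes\K$. As $B$ is flat over $Z$, it
embeds in $B_\xi$.

We first claim that $B_\xi$ has length at most $n$ as an
$(A,A_\xi)$-bimodule. Rank over $A_\xi$ is additive, so it suffices to
show that a subquotient $N$ of rank zero is zero. Choose finitely many
generators for $N$ over $A\otimes\K$. By the Ore condition, some non-zero
element of $A_\xi$ annihilates all of them on the right, hence it
annihilates $N$. Since $A_\xi$ is simple, $N=0$ as claimed.

The $\K$-algebra $A\otimes A_\xi^{\op}$ has a filtration whose associated
graded algebra is commutative and finitely generated. So by Quillen's
lemma \cite[2.6.4]{D}, the left action of $Z$ on each composition factor
of $B_\xi$ is by scalars in $\K$. We get a decomposition into non-zero
sub-bimodules
$$
B_\xi=B_1\oplus\cdots\oplus B_k\qquad(k\leq n)
$$
and pairwise non-conjugate points $\eta_1,\dots,\eta_k\in\t^*\otimes\K$
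such that
\begin{equation}\label{nil}
(z-z(\eta_i))^nB_i=0\qquad(z\in Z).
\end{equation}
Let $Y_i\subset\t^*\times\t^*$ be the irreducible complex variety with
generic point $(\eta_i,\xi)$. It has dimension $r$ and is dominant over
the second factor. An element of $Z\otimes Z$ acts nilpotently on $B$ if
and only if it does so on $B_\xi$, that is, if and only if it vanishes on
every $Y_i$. Let $\Sigma\subset\t^*\times\t^*$ be the zero set of
$\ann_{Z\otimes Z}B$. We conclude that the irreducible components of
$\Sigma$ are the $(W\times W)$-translates of the $Y_i$.

Our second claim is that
\begin{equation}\label{oneway}
\la\in\HH\ \Longrightarrow\ \la'\in\HH
\end{equation}
for all $(\la',\la)$ in a dense open subset of $Y_i$. Let $p$ be the
projection of $B_\xi$ onto $B_i$. The trace ideal of the non-zero
projective module $B_i$ is the whole of the simple algebra $A_\xi$. So
there are elements $b_j\in B_\xi$ and right module homomorphisms
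$f_j:B_\xi\rightarrow A_\xi$ with
\begin{equation}\label{gen}
\textstyle\sum_j f_j(pb_j)=1.
\end{equation}
Choose a finitely generated subalgebra $C$ of $\K$ which contains the
coordinates of $\xi$ and $\eta_i$, and over which $p$ and all the $b_j$
and $f_j$ are defined. By flatness $B\otimes_ZC$ embeds in $B_\xi$. So $p$
is an idempotent bimodule endomorphism of $B\otimes_ZC$, and (\ref{nil})
and (\ref{gen}) hold for its image. By Chevalley's theorem, each point
$(\la',\la)$ in some dense open subset of $Y_i$ is the image of
$(\eta_i,\xi)$ under a homomorphism $C\rightarrow\C$. For such a point let
$$
B':=p(B\otimes_ZC)\otimes_C\C.
$$
This is an $(A,A_\la)$-bimodule. It is finitely generated on the right,
and it is annihilated on the left by $(z-z(\la'))^n$ for each $z\in Z$.

Suppose that $\la\in\HH$. By Proposition~\ref{simple}, $A_\la$ has a
proper non-zero ideal $I$. By (\ref{gen}) the quotient $B'/B'I$ is
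non-zero, so its left annihilator $J$ is a proper ideal of $A$. Now $A/J$
embeds in the endomorphism algebra of a finitely generated right
$A_\la/I$-module, which is a quotient of a subalgebra of a matrix algebra
over $A_\la/I$. Hence
$$
\GK A/J\leq\GK A_\la/I<d.
$$
Also $I_{\la'}$ generates a nilpotent ideal of $A/J$. So
$A/(J+I_{\la'}A)$ is a non-zero quotient of $A_{\la'}$ of
Gelfand--Kirillov dimension less than $d$. Therefore $A_{\la'}$ is not
simple, and $\la'\in\HH$ by Proposition~\ref{simple} again. This proves
(\ref{oneway}).

Since $\HH$ is $W$-stable, we have shown that every component of $\Sigma$
is dominant over the second factor and satisfies (\ref{oneway}) on a dense
open subset. The hypothesis on $B$ and the definition of $\Sigma$ are
symmetric in left and right, as are all the properties of $A$ that we have
used. So every component is also dominant over the first factor and
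satisfies the converse of (\ref{oneway}) on a dense open subset.
Lemma~\ref{geom} now gives $\eta_i=\si_i\xi+\mu_i$ with
$\si_i\in\operatorname{Aut}(\Phi)$ and $\mu_i\in P$. Replacing $\eta_i$ by
a $W$-conjugate, we may assume that $\si_i\in\Gamma$. Set
$$
\Pi:=\{(\si_i,\mu_i)\:|\:1\leq i\leq k\}.
$$

To prove (1), take $w\in W$. The automorphism $\xi\mapsto w\xi$ of
$\C(\t^*)$ fixes $Z$ and extends to $\K$. The extension acts semilinearly
on $B_\xi$ and commutes with the left action of $Z$, so it permutes the
orbits $W\eta_i$. It takes $\si\xi+\mu$ to $\si w\xi+\mu$, which is
conjugate to $\si\xi+(\si w^{-1}\si^{-1})\mu$. As $\xi$ is generic, the
points $\si\xi+\mu$ for distinct $(\si,\mu)\in\Gamma\times P$ are not
conjugate. This gives (1).

It also shows, for each $z\in Z$, that the polynomial
$\prod_{(\si,\mu)\in\Pi}(t-z(\si\xi+\mu))^n$ in $t$ has $W$-invariant
coefficients, so these lie in $Z$. By (\ref{nil}), the left action of $z$
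on $B$ satisfies this polynomial, with the coefficients acting on the
right. Hence
$$
\prod_{(\si,\mu)\in\Pi}(z-z(\si\la+\mu))^n
$$
annihilates $B\otimes_AV$. Let $\la'$ be the central character of a
composition factor. Then $Z$ is the union of the finitely many subspaces
$\{z\:|\:z(\la')=z(\si\la+\mu)\}$, so it is equal to one of them. This
proves (2).
\end{proof}

\section{Hopf structures}

We are now going to construct an irreducible module that is too small to
be produced by any biprojective bimodule. The main theorem will follow
quickly from this.

\subsection{Translation}\label{strans}
Let $V$ be a finite dimensional $A$-module, $M:=Q\otimes_AV$, and $F$ be a
finite dimensional $\g$-module. Then $M\otimes F$ is a Whittaker module,
so we can form the $A$-module
$$
V\circledast F:=\Wh(M\otimes F).
$$
This operation goes back to \cite{K,Ly} and is studied systematically in
\cite{Go}. The filtration in the next proof is the usual tool for
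computing the dimension of $V\circledast F$; what we need is its
interaction with $c$. Write $F^e$ for the kernel of $e$ on $F$.

\begin{Lemma}\label{eigen}
The module $V\circledast F$ is finite dimensional, and each eigenspace of
$c$ on it has dimension at most $\dim V\cdot\dim F^e$.
\end{Lemma}

\begin{proof}
Let $F=\bigoplus_jF(j)$ be the $h$-eigenspace decomposition. Take
$v\in V\circledast F$ and write $v=\sum_{j\leq s}v_j$ with
$v_j\in M\otimes F(j)$. For $x\in\m\cap\g(-i)$, the equation $xv=\chi(x)v$
says that
\begin{equation}\label{wh}
((x-\chi(x))\otimes1)v_j=-(1\otimes x)v_{j+i}.
\end{equation}
Taking $j=s$, we see that $v_s\in\Wh(M)\otimes F(s)=V\otimes F(s)$. So if
we filter $V\circledast F$ by the top degree $s$, the associated graded
space embeds in $V\otimes F$. This proves the first statement.

Choose dual bases $x_a\in\g(-i_a)$ and $x^a\in\g(i_a)$ of $\g$. Then $c$
acts on $M\otimes F$ as $2\sum_ax_a\otimes x^a$ plus an operator that
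preserves each $M\otimes F(j)$. So the component of $cv$ in
$M\otimes F(s+2)$ is
$$
2\sum_{i_a\geq2}(x_a\otimes x^a)v_{s+2-i_a}.
$$
Every $x_a$ in this sum lies in $\m$. As $v_{s+2}=0$, equation (\ref{wh})
allows us to replace $x_a$ by $\chi(x_a)$. This scalar is zero unless
$i_a=2$, and $\sum_a\chi(x_a)x^a=e$. So the component in question is
$2(1\otimes e)v_s$. If $v$ is an eigenvector for $c$, it must vanish.
Therefore the associated graded space of any eigenspace embeds in
$V\otimes F^e$.
\end{proof}

\begin{Lemma}\label{top}
Suppose that $V$ is irreducible of central character $\la$, with $\re\la$
dominant, and that $F$ is irreducible of highest weight $\kappa$. Then
$V\circledast F$ has an irreducible submodule of central character
$\la+\kappa$.
\end{Lemma}

\begin{proof}
If not, then the generalized eigenspace of $Z$ on $V\circledast F$ for the
character $\la+\kappa$ is zero. So some $z\in Z$ with $z(\la+\kappa)\neq0$
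annihilates $V\circledast F$. By Skryabin's theorem it annihilates
$M\otimes F$. This means that the image of $z$ under the diagonal map
$U(\g)\rightarrow U(\g)\otimes\End(F)$ lies in $\ann M\otimes\End(F)$. By
(U1) we have $\ann M\subseteq\ann L(\la)$, so $z$ annihilates
$L(\la)\otimes F$ too. But $z$ acts as $z(\la+\kappa)$ on the tensor
product of the two highest weight vectors.
\end{proof}

\subsection{Small modules}\label{ssmall}
Recall that $o(\g)$ is the smallest size of a non-zero $W$-orbit in $P$.

\begin{Lemma}\label{table}
Assume that $r\geq2$ and $e\neq0$. There is a non-trivial finite
dimensional irreducible $\g$-module $F$ such that $\dim F^e<o(\g)$.
\end{Lemma}

\begin{proof}
The number $o(\g)$ is the smallest index of a proper parabolic subgroup of
$W$. Take $F$ to be a non-trivial irreducible module of smallest
dimension. The closure of the orbit of $e$ contains a long root vector
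$e_0$, so $\dim F^e\leq\dim F^{e_0}$. The result can now be read off from
the following table, in which $r \geq 3$ for $B_r$ and $r\geq 4$ for
$D_r$.
$$
\begin{array}{c|ccccccccc}
\g&A_r&B_r&C_r&D_r&E_6&E_7&E_8&F_4&G_2\\\hline
o(\g)&r+1&2r&2r&2r&27&56&240&24&6\\
\dim F&r+1&2r+1&2r&2r&27&56&248&26&7\\
\dim F^{e_0}&r&2r-1&2r-1&2r-2&21&44&190&20&5
\end{array}
$$
The last row counts the irreducible summands of $F$ for a long root
$\mathfrak{sl}_2$-subalgebra.
\end{proof}

\begin{Theorem}\label{small}
Assume that $e$ is neither zero nor regular, and let $N$ be a non-zero
finite dimensional $A$-module. Then there is a finite dimensional
irreducible $A$-module $X$ which is not isomorphic to $B\otimes_AN$ for
any biprojective bimodule $B$.
\end{Theorem}

\begin{proof}
The assumption on $e$ implies that $r\geq2$. Among the composition factors
of $N$, choose one, $V$, on which the eigenvalue of $c$ has the largest
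real part. Let $\la$ be its central character, with $\re\la$ dominant. Let
$F$ be as in Lemma~\ref{table}, and let $\kappa\neq0$ be its highest
weight. By Lemma~\ref{top}, $V\circledast F$ has an irreducible submodule
$X$ of central character $\la+\kappa$. As $X$ lies in an eigenspace of
$c$, Lemmas~\ref{eigen} and \ref{table} give
$$
\dim X\leq\dim V\cdot\dim F^e<o(\g)\dim N.
$$

Suppose that $X\cong B\otimes_AN$ with $B$ biprojective. By (\ref{dim}),
the rank of $B$ is less than $o(\g)$. So the set $\Pi$ from
Theorem~\ref{bimod} is contained in $\Gamma\times\{0\}$. The functor
$B\otimes_A?$ is exact, and $\Gamma$ preserves $(.|.)$. Hence
Theorem~\ref{bimod}(2) shows that $c(\la+\kappa)$ is the eigenvalue of $c$
on some composition factor of $N$. However
$$
\re c(\la+\kappa)=\re c(\la)+2(\re\la|\kappa)+(\kappa|\kappa)>\re c(\la),
$$
which contradicts the choice of $V$.
\end{proof}

\subsection{The main theorem}\label{smain}
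By a {\em rigid monoidal subcategory} we mean a full subcategory which
contains the unit object, is closed under tensor products, and contains a
left and a right dual of each of its objects.

\begin{Theorem}\label{main}
For a nilpotent element $e$ of a complex simple Lie algebra $\g$, the
following are equivalent:
\begin{itemize}
\item[(1)] $e$ is zero or regular;
\item[(2)] $U(\g,e)$ is isomorphic to the enveloping algebra of a Lie
algebra;
\item[(3)] $U(\g,e)$ admits a Hopf algebra structure;
\item[(4)] $U(\g,e)$ is Morita equivalent over $\C$ to a Hopf algebra;
\item[(5)] the category of all $U(\g,e)$-modules has a $\C$-linear
monoidal structure in which the finite dimensional modules form a rigid
monoidal subcategory.
\end{itemize}
\end{Theorem}

\begin{proof}
If $e$ is regular then $A=Z$ by \cite{K}, and this is the enveloping
algebra of an abelian Lie algebra. So (1) implies (2). Clearly (2) implies
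(3) and (5), and (3) implies (4). To finish, we show that (4) and (5) each
contradict the conclusion of Theorem~\ref{small}.

Let $H$ be a Hopf algebra with counit $\eps$, and let $X$ be a finite
dimensional $H$-module. Make $H\otimes X$ into a bimodule using the
diagonal action on the left and right multiplication in $H$ on the right.
It is free of finite rank as a right module. The same holds on the left,
because the antipode gives an inverse to the map
$a\otimes x\mapsto\Delta(a)(1\otimes x)$. Moreover
$$
(H\otimes X)\otimes_H\C_\eps\cong X.
$$
A Morita equivalence between $H$ and $A$ preserves finite dimensional
modules and biprojective bimodules. So if (4) holds and $N$ is the image
of $\C_\eps$, then every finite dimensional $A$-module has the form
$B\otimes_AN$ with $B$ biprojective.

Now assume (5). Write $\boxtimes$ for the tensor product and $N$ for the
unit object, which is non-zero and finite dimensional. For a finite
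dimensional module $X$, consider the functor $G:=X\boxtimes\,?$. Tensoring
with the iterated duals of $X$ shows that $G$ has a left adjoint and a
right adjoint, and that the right adjoint has a right adjoint in turn. By
the Eilenberg--Watts theorem, $G\cong B\otimes_A?$ for a bimodule $B$. As
$G$ is exact and preserves products, $B$ is flat and finitely presented on
the right, hence projective. As its right adjoint $\Hom_A(B,?)$ is exact
and preserves direct sums, $B$ is finitely generated and projective on the
left. So $B$ is biprojective, and $X\cong X\boxtimes N\cong B\otimes_AN$.
\end{proof}

\begin{Remark}
Condition (5) does not ask for the tensor product to agree with that of
the underlying vector spaces. It holds for the modules over any quasi-Hopf
algebra with bijective antipode, so these are excluded as well.
\end{Remark}

\section{Coproducts without antipodes}

In this last section we ask for much less. By a {\em counital coproduct}
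on $A$ we mean a pair of algebra homomorphisms
$\Delta:A\rightarrow A\otimes A$ and $\eps:A\rightarrow\C$ such that
$$
(\eps\otimes\id)\circ\Delta=\id=(\id\otimes\eps)\circ\Delta.
$$
Coassociativity is not assumed. We show that the counit of such a
coproduct cannot be deformed, and then apply this in the classical types.

\subsection{Derivations}\label{sder}
The following is an infinitesimal counterpart of Theorem~\ref{bimod}.

\begin{Lemma}\label{der}
If $e$ is not regular, then every derivation $D$ of $A$ annihilates $Z$.
\end{Lemma}

\begin{proof}
As $Z$ is the center of $A$, it is preserved by $D$. The quotient map
$\t^*\rightarrow\t^*/W$ is \'etale on the set $\t^*_{\mathrm{reg}}$ of
regular elements. So $D|_Z$ lifts to a $W$-invariant vector field $\delta$
on $\t^*_{\mathrm{reg}}$, which we view as a map
$\t^*_{\mathrm{reg}}\rightarrow\t^*$.

Let $\tau:A\rightarrow\End(V)$ be a finite dimensional irreducible
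representation with central character $\la\in\t^*_{\mathrm{reg}}$. Then
$\tau\circ\exp(sD)$ is an algebra homomorphism $A\rightarrow\End(V)[[s]]$.
It takes $z\in Z$ to the scalar $z(\la(s))$, where
$$
\la(s)=\la+s\,\delta(\la)+\cdots
$$
is the formal integral curve of $\delta$ through $\la$. Let $\K$ be an
algebraic closure of $\C((s))$. The $\K$-algebra $A_{\la(s)}$ is infinite
dimensional as $d>0$, and we have just found a non-zero finite dimensional
module over it. So it is not simple. By Proposition~\ref{simple},
$\lan\la(s),\al^\vee\ran$ is an integer for some root $\al$, and therefore
$\lan\delta(\la),\al^\vee\ran=0$.

The algebra $A$ has a finite dimensional irreducible module by
\cite[Theorem 1.2.3]{Lo}. Applying Lemma~\ref{top} to it for all dominant
$\kappa \in P$, we see that the points $\la$ just considered are Zariski
dense in $\t^*$. Hence $\prod_{\al\in\Phi}\lan\delta,\al^\vee\ran=0$, so
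$\lan\delta,\al^\vee\ran=0$ for some $\al$. By invariance the same is true
for all $W$-conjugates of $\al^\vee$. These span $\t$, so $\delta=0$.
\end{proof}

\subsection{Counits}\label{scounit}
Let $\mathcal E$ be the affine variety of all algebra homomorphisms
$A\rightarrow\C$.

\begin{Theorem}\label{counit}
If $e$ is not regular and $(\Delta,\eps)$ is a counital coproduct on $A$,
then $\eps$ is an isolated point of $\mathcal E$.
\end{Theorem}

\begin{proof}
Otherwise $\eps$ lies on an irreducible curve in $\mathcal E$. There are
only finitely many finite dimensional irreducible $A$-modules with a given
central character; see \cite[Corollary 4.6, Theorem 4.10]{BGK}, which
rests on \cite[Theorem 1.2.2]{Lo}. So some $z\in Z$ is non-constant on
this curve. Completing its normalization at a point over $\eps$, we get a
homomorphism $\psi:A\rightarrow\C[[s]]$ with $\psi\equiv\eps\pmod s$ and
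$\psi(z)\neq\eps(z)$.

Consider
$$
\phi:=(\psi\otimes\id)\circ\Delta:A\rightarrow A[[s]].
$$
By the first counit axiom, $\phi$ extends to a $\C[[s]]$-algebra
automorphism of $A[[s]]$ which is the identity modulo $s$. So
$\log\phi=\sum_{i\geq1}s^iD_i$ for derivations $D_i$ of $A$. By
Lemma~\ref{der} we have $\phi(z)=z$. Applying $\eps$ to each coefficient
and using the second counit axiom, we get $\psi(z)=\eps(z)$, a
contradiction.
\end{proof}

Recall that a nilpotent element is {\em induced} if its orbit is obtained
by Lusztig--Spaltenstein induction from a proper Levi subalgebra, and is
{\em rigid} otherwise. In type A every non-zero nilpotent element is
induced.

\begin{Corollary}\label{classical}
Suppose that $\g$ is classical and that $e$ is induced and not regular.
Then $U(\g,e)$ has no counital coproduct, so it is neither a bialgebra nor
a quasi-bialgebra. In particular, $U(\mathfrak{sl}_N,e)$ has a counital
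coproduct if and only if $e$ is zero or regular.
\end{Corollary}

\begin{proof}
By Theorem~\ref{counit} it suffices to know that $\mathcal E$ has no
isolated points. For $\g=\mathfrak{sl}_N$, Premet \cite[$\S$3]{P3} showed
that $\mathcal E$ is irreducible of dimension $\ell-1$, where $\ell\geq2$
is the size of the largest Jordan block of $e$.

In the other classical types, let $S'$ be the intersection of $S$ with the
union of the sheets containing $e$. By a theorem of Topley \cite[Theorem
1.1]{To}, there is a dimension preserving bijection between the
irreducible components of $\mathcal E$ and those of $S'$. The variety $S'$
is connected, since the Kazhdan $\C^\times$-action contracts it to $e$. It
has positive dimension because $e$ is induced. So none of its components
is a point.
\end{proof}

\begin{Example}
Tjin's algebra $W_3^{(2)}$ is generated by elements $j_0,j_+,j_-$ and a
central element $C$, subject to the relations
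$$
[j_0,j_\pm]=\pm2j_\pm,\qquad[j_+,j_-]=j_0^2+C;
$$
see \cite{Tj} and \cite[$\S$2.2.2]{BHT}. Here $\mathcal E$ is the parabola
$j_0^2+C=0$. So this algebra has no counital coproduct.
\end{Example}

\begin{Remark}
If $e$ is rigid then $\mathcal E$ is a finite set \cite{P3}, and
Theorem~\ref{counit} says nothing. For non-zero rigid $e$,
Theorem~\ref{main} shows that no bialgebra structure on $U(\g,e)$ can have
an antipode. We have not been able to exclude bialgebra structures without
one. The obstacle is that the bimodules coming from a bialgebra need not
be finitely generated on the left, and the proof of Theorem~\ref{bimod}
uses both sides.
\end{Remark}

\end{document}
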